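\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\inlaw}{\xrightarrow{d}}

\begin{document}

\title{A short proof of the $k$-cut limit theorem\\ for conditioned Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berzunza, Cai and Holmgren proved that the rescaled $k$-cut number of a conditioned Galton--Watson tree has a universal limit law, described by its moments. We give a short proof based on an exact formula for the rising factorial moments of the $k$-cut number. The proof uses no records, martingales or continuum trees, and it treats all $k\ge1$ at once. It also shows that finite offspring variance is enough for the convergence of all moments.
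\end{abstract}

\section{Introduction and main result}

The $k$-cut model of Cai et al.\ \cite{CHDS} describes an attack on a network whose nodes withstand several blows. Fix $k\in\N$ and a finite rooted tree $T$. At each step, a uniformly random vertex of the root component receives a cut. A vertex is deleted at its $k$-th cut, which disconnects its descendants from the root. The $k$-cut number $\K(T)$ counts the steps up to and including the deletion of the root.

For $k=1$ the problem goes back to Meir and Moon \cite{MM}. Janson \cite{J} obtained a Rayleigh limit for conditioned Galton--Watson trees. This limit was later explained through the fragmentation of the Brownian continuum random tree (CRT) by Addario-Berry, Broutin and Holmgren \cite{ABH}, Bertoin and Miermont \cite{BM}, and Abraham and Delmas \cite{AD}. The limit theorem for general $k$ is due to Berzunza, Cai and Holmgren \cite{BCH}. Wang \cite{W} then constructed the limit on the CRT and gave a second proof of the convergence in distribution.

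This note gives a simpler proof. Let $\xi$ be a random variable with values in $\{0,1,2,\dots\}$ such that
\begin{equation}\label{eq:xi}
\E[\xi]=1\qquad\text{and}\qquad 0<\sigma^2:=\operatorname{Var}(\xi)<\infty.
\end{equation}
As in \cite{BCH}, we take $\xi$ to be aperiodic (see Remark \ref{rem:periodic} for the periodic case). Let $\T$ be an ordered Galton--Watson tree with offspring distribution $\xi$, and let $\T_n$ be $\T$ conditioned to have $n$ vertices. For $q\in\N$ and $\y\in(0,\infty)^q$, write $s_i:=y_1+\dots+y_i$ and
\[
\rho_q(\y):=s_1\cdots s_q\,e^{-s_q^2/2},\qquad
F_q(\y):=\int_{x_1>\dots>x_q>0}\exp\Big(-\frac1{k!}\sum_{i=1}^q y_ix_i^k\Big)\dd\x .
\]

\begin{theorem}\label{thm:main}
Let $k\in\N$ and assume \eqref{eq:xi}. Then
\[
\sigma^{-1/k}n^{-1+1/(2k)}\K(\T_n)\inlaw Z_{\rm CRT},\qquad\text{as } n\to\infty,
\]
where $Z_{\rm CRT}$ is non-degenerate and its law is the only one with the moments
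\[
\E[Z_{\rm CRT}^q]=\eta_{k,q}:=q!\int_{(0,\infty)^q}\rho_q(\y)F_q(\y)\dd\y,\qquad q\in\N .
\]
Moreover, $\sigma^{-q/k}n^{-q+q/(2k)}\E[\K(\T_n)^q]\to\eta_{k,q}$ for every $q\in\N$.
\end{theorem}

This is \cite[Theorem 1]{BCH}, except that the last assertion is proved there under the additional hypothesis that all moments of $\xi$ are finite.

Both earlier proofs take $k\ge2$ and begin by discarding every cut that is not the first at its vertex. The remaining cuts are called $1$-records. In \cite{BCH}, the moments of their number are approximated by functionals of the contour process, which converges to a Brownian excursion. In \cite{W}, their number is compared with its compensator, which converges to a functional of the fragmentation of the CRT. Both proofs rest on Aldous' convergence theorem \cite{A} and on Janson's estimates for the profile \cite[Theorem 1.13]{J}. They also describe the limit jointly with the tree, which is not part of Theorem \ref{thm:main} and which we do not pursue.

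Our approach starts from the clocks of \cite{CHDS}. Each vertex carries an independent Poisson clock of rate one, and a ring counts as a cut if the vertex is in the root component. Let $M(t)$ be the size of that component at time $t$, so that $M(t)=0$ once the root is deleted. Integrals such as $\int_0^\infty M(t)\dd t$ serve in \cite{ABH,BM,W} as approximations to the number of cuts. Our main observation is that there is an exact relation:
\begin{center}
\emph{given $\K(T)$, the integral $\int_0^\infty M(t)\dd t$ has the gamma distribution with shape $\K(T)$.}
\end{center}
This expresses the rising factorial moments of $\K(\T_n)$ as explicit integrals, in which we pass to the limit by dominated convergence. Beyond textbook probability, we quote only the Otter--Dwass formula and the local limit theorem.

Section \ref{sec:prelim} bounds the numbers $\eta_{k,q}$ and proves the exact formula for a deterministic tree. Section \ref{sec:proof} applies it to $\T_n$.

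\section{Preliminary results}\label{sec:prelim}

The substitution $t_i=s_i^2/2$ turns $\rho_q(\y)\dd\y$ into the law of the first $q$ points of a Poisson process of rate one. Hence $\rho_q$ is a probability density and $\int s_q^2\rho_q\dd\y=2q$. Our first lemma will give the uniqueness and the non-degeneracy of the limit. The estimate of $F_q$ in its proof is taken from \cite[Proof of Theorem 2]{BCH}.

\begin{lemma}\label{lem:eta}
There is a constant $C_k$ such that $\eta_{k,q}\le C_k^q\,q!$ for all $q\in\N$. Moreover, $\eta_{k,q}^{1/q}\to\infty$ as $q\to\infty$.
\end{lemma}

\begin{proof}
With $x_{q+1}:=0$, we have $\sum_i y_ix_i^k=\sum_i s_i(x_i^k-x_{i+1}^k)\ge\sum_i s_i(x_i-x_{i+1})^k$. Integrating over the gaps $x_i-x_{i+1}$ gives $F_q(\y)\le a_k^q(s_1\cdots s_q)^{-1/k}$, where $a_k:=\int_0^\infty e^{-x^k/k!}\dd x$. By Jensen's inequality and $s_q^2\ge\sum_i y_i^2$,
\[
\eta_{k,q}\le q!\,a_k^q\Big(\int_{(0,\infty)^q} e^{-s_q^2/2}\dd\y\Big)^{1/k}\le q!\,a_k^q\,(\pi/2)^{q/(2k)} .
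\]
Next, fix $R>0$ and restrict the integral defining $F_q$ to $x_1<R$, a set of volume $R^q/q!$. Jensen's inequality gives
\[
\eta_{k,q}\ge R^q\int_{(0,\infty)^q} e^{-s_qR^k/k!}\rho_q(\y)\dd\y\ge R^qe^{-\sqrt{2q}\,R^k/k!}.
\]
Thus $\liminf_q\eta_{k,q}^{1/q}\ge R$ for every $R$.
\end{proof}

Let $T$ be a deterministic rooted tree with $n$ vertices, and let $u_1,\dots,u_q$ be independent uniform vertices, independent of the clocks. The \emph{path} of a vertex consists of the vertex and all its ancestors. Let $D_i$ be the number of vertices that lie on the path of $u_i$ but on none of the paths of $u_1,\dots,u_{i-1}$. Finally, let
\[
g(t):=\Pb(\mathrm{Poisson}(t)<k).
\]
The next lemma is the heart of the proof. Products like \eqref{eq:product} also appear in the moment computations of \cite[Section 2]{BCH} and \cite[Section 2]{W}.

\begin{lemma}\label{lem:exact}
Write $\K=\K(T)$. For every $q\in\N$,
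\begin{equation}\label{eq:exact}
\E[\K(\K+1)\cdots(\K+q-1)]=q!\int_{t_1>\dots>t_q>0}\E[M(t_1)\cdots M(t_q)]\dd\mathbf t,
\end{equation}
and, for $t_1>\dots>t_q>0$,
\begin{equation}\label{eq:product}
\E[M(t_1)\cdots M(t_q)]=n^q\,\E\big[g(t_1)^{D_1}\cdots g(t_q)^{D_q}\big].
\end{equation}
\end{lemma}

\begin{proof}
The numbers of cuts received by the vertices form a continuous-time Markov chain with finitely many states. Its jump chain is the $k$-cut procedure, and its total jump rate is the current value of $M$. Given the jump chain, the $\K$ holding times are independent exponential variables with these rates. Each holding interval contributes its length times its rate to $A:=\int_0^\infty M(t)\dd t$. So, given the jump chain, $A$ is a sum of $\K$ independent $\mathrm{Exp}(1)$ variables, and its $q$-th moment is $\K(\K+1)\cdots(\K+q-1)$. Hence both sides of \eqref{eq:exact} equal $\E[A^q]$.

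Next, $n^{-q}\E[M(t_1)\cdots M(t_q)]$ is the probability that $u_i$ is in the root component at time $t_i$ for every $i$. This happens exactly when, for every $i$, each clock on the path of $u_i$ rings fewer than $k$ times in $[0,t_i]$. For a vertex on several paths, the condition with the smallest index implies the others. The clocks are independent, so \eqref{eq:product} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

From now on the tree is $\T_n$. By averaging over it, \eqref{eq:exact} and \eqref{eq:product} remain true. We write $\|X\|_r:=\E[|X|^r]^{1/r}$. The positive constants $c,C$ may change from line to line, and they depend only on $k$, the law of $\xi$ and the exponents $q,r$.

Let $S_m$ be the sum of $m$ independent copies of $\xi-1$, and let $p_b(m)$ be the probability that $b$ independent copies of $\T$ have $m$ vertices in total. The Otter--Dwass formula \cite{D} states that
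\begin{equation}\label{eq:dwass}
p_b(m)=\frac bm\,\Pb(S_m=-b),\qquad b\ge0,\ m\ge1,
\end{equation}
and the local limit theorem \cite[Section 3.5]{Du} states that
\begin{equation}\label{eq:llt}
\sup_{b\in\mathbb Z}\Big|\sigma\sqrt{2\pi m}\;\Pb(S_m=-b)-e^{-b^2/(2\sigma^2m)}\Big|\to0,\qquad\text{as } m\to\infty.
\end{equation}
In particular, $p_1(n)\sim(2\pi\sigma^2)^{-1/2}n^{-3/2}$.

We need two known facts about the shape of $\T_n$. Lemma \ref{lem:span} is contained in the work of Aldous \cite{A}. The two bounds in Lemma \ref{lem:profile} are due to Janson \cite[Theorem 1.13]{J} and to Addario-Berry, Devroye and Janson \cite{ADJ}, respectively. We derive both lemmas directly from \eqref{eq:dwass} and \eqref{eq:llt}, using size-biased paths as in \cite{LPP,ADJ}.

\begin{lemma}\label{lem:span}
As $n\to\infty$, the vector $\sigma n^{-1/2}(D_1,\dots,D_q)$ converges in distribution to the law with density $\rho_q$.
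\end{lemma}

\begin{proof}
Fix integers $d_1,\dots,d_q\ge1$ with sum $\ell<n$. Each ordered tree with $n$ vertices and marks $u_1,\dots,u_q$ such that $D_i=d_i$ for all $i$ arises exactly once from the following construction. Start with one vacant position, that of the root. At stage $i$, choose a vacant position and grow from it a line of descent with $d_i$ vertices, the last of which is $u_i$. For each vertex of this line choose its number of children and, except at $u_i$, the child that continues the line. All other children become vacant positions. After stage $q$, fill the vacant positions with a forest of $n-\ell$ vertices.

We sum the Galton--Watson probabilities of these marked trees. A vertex with $j$ children has weight $\Pb(\xi=j)$. If one of the children is to be chosen, the weight becomes $j\,\Pb(\xi=j)$, which is the law of a random variable $\hat\xi$ with $\E[\hat\xi-1]=\sigma^2$. So the number of vacant positions after stage $i$ is represented by a random variable $B_i$, where $B_0=1$ and $B_i-B_{i-1}$ is the sum of $d_i-1$ copies of $\hat\xi-1$ and one copy of $\xi-1$, all copies being independent. Stage $i$ has $B_{i-1}$ possible starting positions. Therefore
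\begin{equation}\label{eq:span}
n^q\,\Pb(D_1=d_1,\dots,D_q=d_q)=\E\Big[B_1\cdots B_{q-1}\,\frac{p_{B_q}(n-\ell)}{p_1(n)}\Big],
\end{equation}
with $p_b:=0$ for $b<0$. The sequence $(B_i)$ cannot become negative without visiting $0$, so the integrand is non-negative, and it vanishes if the vacant positions run out.

Now fix $\y\in(0,\infty)^q$, take $d_i=\lceil y_i\sqrt n/\sigma\rceil$ and put
\[
f_n(\y):=(\sqrt n/\sigma)^q\,\Pb(D_1=d_1,\dots,D_q=d_q).
\]
Here $\ell=O(\sqrt n)$. By the law of large numbers, and then by \eqref{eq:dwass} and \eqref{eq:llt},
\[
\frac{B_i}{\sigma\sqrt n}\to s_i\qquad\text{and}\qquad
\frac{p_{B_q}(n-\ell)}{\sigma\sqrt n\,p_1(n)}\to s_qe^{-s_q^2/2}
\]
in probability. Thus \eqref{eq:span} and Fatou's lemma give $\liminf_n f_n(\y)\ge\rho_q(\y)$. Since $\int f_n\le1=\int\rho_q$, dominated convergence yields
\[
\int|f_n-\rho_q|\le2\int(\rho_q-f_n)^+\to0 .
\]
The function $f_n$ spreads each atom of $\sigma n^{-1/2}(D_1,\dots,D_q)$ in $(0,\infty)^q$ over an adjacent cube of side $\sigma n^{-1/2}$, so the lemma follows.
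\end{proof}

Let $w_h$ be the number of vertices of $\T_n$ on level $h$, where the root is on level $1$.

\begin{lemma}\label{lem:profile}
For all $h,r\in\N$, we have $\E[w_h]\le Ch$ and $\|w_h\|_r\le C\sqrt n$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:forest}
p_b(m)\le C\,b\,m^{-3/2}e^{-b/(2\sqrt m)},\qquad b\ge0,\ m\ge1
\end{equation}
(compare \cite[Lemma 2.1]{J}). Since $e^z\le1+z+z^2$ for $z\le1$, we have $\E[e^{-S_j/\sqrt m}]\le(1+\sigma^2/m)^j\le e^{\sigma^2}$ for $j\le m$. Split $S_m$ into two independent sums of $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$ terms. If $S_m=-b$, one of them is at most $-b/2$, which has probability at most $Ce^{-b/(2\sqrt m)}$ by Markov's inequality. The other must then take one prescribed value, which has probability at most $Cm^{-1/2}$ by \eqref{eq:llt}. Now \eqref{eq:dwass} gives \eqref{eq:forest}.

If $h>n/2$, then $w_h\le n<2h$. If $h\le n/2$, then \eqref{eq:span} with $q=1$ and \eqref{eq:forest} give
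\[
\E[w_h]=n\,\Pb(D_1=h)\le C\,\E[B_1]=C(1+(h-1)\sigma^2).
\]
This proves the first bound.

For the second, we may assume $r\ge3$. Then \eqref{eq:forest} gives $b^rp_b(m)\le Cb\,m^{(r-3)/2}\le Cb\,n^{(r-3)/2}$ for $1\le m\le n$. Let the unconditioned tree $\T$ have $W$ vertices on level $h$ and $N$ vertices on the earlier levels. By the branching property and $\E[W]=1$,
\[
\E[w_h^r]=\frac{\E[W^rp_W(n-N);\,N<n]}{p_1(n)}\le\frac{Cn^{(r-3)/2}}{p_1(n)}\le Cn^{r/2}.\qedhere
\]
\end{proof}

It remains to take the limit in \eqref{eq:exact}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\K=\K(\T_n)$, $\delta_n:=(\sigma/\sqrt n)^{1/k}$ and $\mu_n(x):=M(\delta_nx)/n\in[0,1]$. By \eqref{eq:exact},
\begin{equation}\label{eq:scaled}
\frac{\E[\K(\K+1)\cdots(\K+q-1)]}{(n\delta_n)^q}
=q!\int_{x_1>\dots>x_q>0}\E[\mu_n(x_1)\cdots\mu_n(x_q)]\dd\x .
\end{equation}
Since $1-g(t)\sim t^k/k!$ as $t\to0$, we have, for each $x>0$,
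\begin{equation}\label{eq:g}
-\frac{\sqrt n}{\sigma}\ln g(\delta_nx)\to\frac{x^k}{k!}.
\end{equation}
So \eqref{eq:product}, Lemma \ref{lem:span} and bounded convergence give the pointwise limit of the integrand:
\begin{equation}\label{eq:pointwise}
\E[\mu_n(x_1)\cdots\mu_n(x_q)]=\E\Big[\prod_{i=1}^qg(\delta_nx_i)^{D_i}\Big]
\to\int_{(0,\infty)^q}\exp\Big(-\frac1{k!}\sum_{i=1}^qy_ix_i^k\Big)\rho_q(\y)\dd\y .
\end{equation}

We next dominate the integrand. A clock with fewer than $k$ rings in an interval has fewer than $k$ rings in each part of it, so $g(t+t')\le g(t)g(t')$. Together with \eqref{eq:g} at $x=1$, this gives
\[
g(\delta_nx)\le g(\delta_n)^{\lfloor x\rfloor}\le e^{-cx/\sqrt n},\qquad x\ge1 .
\]
Given $\T_n$, a vertex on level $h$ is in the root component at time $t$ with probability $g(t)^h$. Apply Minkowski's inequality, first given $\T_n$ and then over $\T_n$. For $x\ge1$ and $r\in\N$, we get
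\[
\|\mu_n(x)\|_r\le\frac1n\sum_{h\ge1}\|w_h\|_r\,e^{-chx/(r\sqrt n)} .
\]
For $a>0$, we have $\sum_{h\ge1}he^{-ah}\le a^{-2}$ and $\sum_{h\ge1}e^{-ah}\le a^{-1}$. The two bounds of Lemma \ref{lem:profile} therefore give $\E[\mu_n(x)]\le Cx^{-2}$ (much as in \cite{BM,W}) and $\|\mu_n(x)\|_r\le Cx^{-1}$. By the Cauchy--Schwarz inequality,
\[
\E[\mu_n(x)^q]\le\E[\mu_n(x)]^{1/2}\,\E[\mu_n(x)^{2q-1}]^{1/2}\le Cx^{-q-1/2},\qquad x\ge1 .
\]
Since $\mu_n\le1$, H\"older's inequality now bounds the integrand in \eqref{eq:scaled} by the integrable function $C\prod_{i=1}^q\min\{1,x_i^{-1-1/(2q)}\}$.

By \eqref{eq:pointwise}, dominated convergence and Fubini's theorem, \eqref{eq:scaled} tends to $\eta_{k,q}$ for every $q$. The power $\K^q$ differs from $\K(\K+1)\cdots(\K+q-1)$ by a fixed linear combination of rising factorials of lower order, and $n\delta_n=\sigma^{1/k}n^{1-1/(2k)}\to\infty$. Hence
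\[
\E\big[(\K/(n\delta_n))^q\big]\to\eta_{k,q},\qquad q\in\N .
\]
By Lemma \ref{lem:eta}, $\eta_{k,q}\le C_k^qq!$. The method of moments \cite[Section 3.3.5]{Du} thus shows that exactly one law has these moments, and that $\K/(n\delta_n)$ converges to it in distribution. Finally, $\eta_{k,q}^{1/q}\to\infty$, so this law has unbounded support and is non-degenerate.
\end{proof}

\begin{remark}\label{rem:periodic}
The same proof works when $\xi$ has span $a>1$ and $n\equiv1\pmod a$. In that case \eqref{eq:llt} holds over $b\equiv m\pmod a$, with the exponential multiplied by $a$. Since $B_q\equiv1-\ell\equiv n-\ell\pmod a$, this factor cancels in \eqref{eq:span}.
\end{remark}

\end{document}
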